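\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Optimal queueing and residual unhappiness in the one dimensional Schelling model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the smallest density of unhappy agents that any order of moves can leave in the constrained nearest neighbour Schelling chain, for every tolerance, magnetization and positive vacancy density. We also construct a queue that attains it. For random order at tolerance $1/2$, we obtain the exact residual density in the limit of few vacancies.
\end{abstract}

Schelling's model \cite{schelling} shows how mild individual preferences can sort a whole population. In its constrained version an agent moves only if it is unhappy, and only to a vacancy where it will be happy. The process may then freeze before everybody is satisfied. The density $u_\infty$ of agents left unhappy measures this failure, and it depends on the order of the moves.

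Dall'Asta, Castellano and Marsili \cite{dcm} studied $u_\infty$ on a chain by simulating random order and by averaging uniformly over frozen states. Sobkowicz \cite{sob} asked what an organiser who sees the whole chain can achieve. He estimated the answer with a queue in which each mover frees a site for an agent of the other type, neglecting the effect of a move on the mover's neighbours. Later analytical work has dealt with simplified geometries \cite{rm}, with the segregation produced by swaps in chains without vacancies \cite{bikk,bel,dh}, and with convergence and computational hardness \cite{echzell}. To our knowledge, no exact value of $u_\infty$ has been obtained for the chain with vacancies, either for the best order or for random order.

This paper solves the organiser's problem. Results 1 and 3 give the optimum for tolerances $f^*=1/2$ and $f^*<1/2$, each with a lower bound valid for every order and a queue that matches it. Result 2 treats random order when vacancies are few.

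We consider a ring of $L$ sites. The initial states $\sigma_i=+,-,0$ are independent, with probabilities $p=\rho_+$, $q=\rho_-$ and $r=\rho_0$. We assume $p\ge q>0$ and $r>0$, and put $m=p-q$. An agent is unhappy if its fraction of opposite neighbours exceeds $f^*$. The fraction may be taken among both adjacent sites or among the occupied ones, so the thresholds $0\le f^*<1$ give three rules. A $+$ agent is unhappy
\begin{itemize}
\item[R1:] in ${-}{+}{-}$ only ($f^*=1/2$ as in \cite{sob});
\item[R2:] in ${-}{+}{-}$, ${-}{+}0$ and $0{+}{-}$ ($f^*=1/2$ as in \cite{dcm});
\item[R3:] whenever it has a $-$ neighbour ($f^*<1/2$).
\end{itemize}
The rules for $-$ agents are the mirror images, meaning that the signs are exchanged. A \emph{jump} is the \emph{departure} of an unhappy agent, followed by its \emph{arrival} at any vacancy where it is then happy.

Let $N_\pm$ and $N_0$ be the initial numbers of agents and vacancies. Let $U$ count unhappy agents, and let $U_{\min}$ be the least value of $U$ reachable by jumps. We shall compute
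\[
u_\infty^{\rm opt}=\lim_{L\to\infty}U_{\min}/L ,
\]
where the limit is in probability. Statements about $\sigma$ are meant with probability tending to one. We write $[x]^+=\max(x,0)$.

A departure makes nobody unhappy. An arrival makes at most one agent unhappy, because the newcomer has at most one opposite neighbour. Hence a jump never increases $U$. Under R1 a departure raises $\sum_i\sigma_i\sigma_{i+1}$ by 2, and an arrival lowers it by at most 1. Under R2 a departure raises this sum and an arrival does not lower it. Under R3 a departure destroys a bond between unlike agents and an arrival creates none. The process therefore freezes within $2L$ jumps, and $U_{\min}$ is attained in a frozen state. Note also that two adjacent like agents never move under R1 or R2, and that a happy agent stays happy under R3.

\medskip
Let us first describe the queue. Imagine that departures and arrivals can be made separately, as if there were an outside reservoir of agents. Call a configuration \emph{accessible} if it can be obtained from $\sigma$ by such steps. A \emph{mixture} is a probability distribution on accessible configurations. It is \emph{balanced} if its mean numbers of agents are $N_+$ and $N_-$. Let $\bar U$ be the least mean of $U$ over balanced mixtures. Clearly $\bar U\le U_{\min}$. The queue shows that the reservoir and the averaging give almost no advantage.

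\medskip\noindent
\textbf{Lemma.} \emph{Under each rule, $\bar U\le U_{\min}\le\bar U+2L^{7/8}$.}

\medskip\noindent
\emph{Proof.} The centre of a word ${+}{+}{+}$ in $\sigma$ is happy forever. These centres cut the ring into \emph{cells}, and steps in different cells do not affect one another. All cells have length at most $\ln^2L$. In a cell of $n$ sites the numbers of departures and arrivals differ by at most $n$, so the bond counts above limit any history to $O(n)$ steps. Let $\lambda=O(\ln^2L)$ bound this number for all cells.

Call a cell \emph{spare} if it reads ${+}{-}{+}{-}000{+}$. Spare cells have positive density $p^7q^2r^3$. Under every rule, a spare cell can supply one departure or one arrival of either sign.

Take an optimal balanced mixture and fix a history leading to each of its configurations. Let $T=\lceil L^{1/4}\rceil$. Each cell independently stays idle with probability $L^{-1/8}$. Otherwise it draws a configuration from the mixture and a starting round uniformly from $\{1,\dots,T\}$. From that round on it performs its own part of the corresponding history, one step per round.

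Let $I^s_t$ be the number of arrivals minus the number of departures of sign $s$ in round $t$. It is a sum of at most $L$ independent terms with values $0,\pm1$. If $\lambda\le t\le T$, every step of an active cell falls in round $t$ with probability $1/T$. Since the mixture is balanced, $I_t^s$ then has mean zero, and $\mathbb E|I_t^s|\le\sqrt L$. In each of the other rounds, of which there are fewer than $2\lambda$, we have $\mathbb E|I^s_t|\le\lambda L/T$. Thus
\[
\mathbb E\sum_{t,s}|I_t^s|\le 2T\sqrt L+4\lambda^2L/T=O(L^{3/4}\ln^4L).
\]
With probability tending to one this sum is below $L^{4/5}$, while the number of idle spare cells is of order $L^{7/8}$.

In each round, pair departures with arrivals of the same sign. Pair every leftover step with a complementary step in an unused idle spare cell. Each pair is a legal jump, because its two steps lie in different cells.

Before the steps in spare cells are counted, the final $U$ is a sum of independent contributions of cells. Its mean is at most $\bar U+L^{7/8}$ and its variance is at most $L\ln^2L$. The steps in spare cells add at most $L^{4/5}$. Chebyshev's inequality completes the proof. $\square$

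\medskip
It remains to compute $\bar U$. We shall use the following observation twice.
\begin{itemize}
\item[$(*)$] Suppose two configurations each have at most $N_0$ vacancies, the first has at least $N_-$ minus agents, and the second has at least $N_+$ plus agents. Then some mixture of the two has, on average, at least $N_\pm$ agents of each sign.
\end{itemize}
Indeed, if the first configuration does not suffice, mix in the second until the mean number of plus agents is exactly $N_+$. The bound on vacancies then gives at least $N_-$ minus agents.

\medskip
We begin with $f^*=1/2$. The idea, familiar from bootstrap percolation, is to let one type spread as far as it can. We define a set of sites $\Gamma_-$, the \emph{territory} of the minus agents, with two properties.
\begin{itemize}
\item[(a)] No accessible configuration has a happy $-$ outside $\Gamma_-$.
\item[(b)] Using only departures of $+$ and arrivals of $-$, one can fill $\Gamma_-$ with minus agents and leave all other sites unchanged. Afterwards no vacancy has a $-$ neighbour. The unhappy agents are exactly the minus agents outside $\Gamma_-$, and each of them lies between two plus agents.
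\end{itemize}

Under R1, call a $+$ agent \emph{fixed} if it is an end of a word ${+}{+}$ or ${+}0{+}$ in $\sigma$. Fixed agents never move, since the middle of ${+}0{+}$ can only receive a $+$. Let $\Gamma_-$ consist of the sites that neither hold a fixed agent nor have two fixed neighbours. Property (a) is immediate. For (b), first put a $-$ in every vacancy that is not the middle of ${+}0{+}$. Every $+$ that is not fixed now has two $-$ neighbours, so it can depart and be replaced by a $-$. Only fixed plus agents remain, and (b) follows.

Under R2, call a $+$ \emph{fixed} if it belongs to a word ${+}{+}$. Fixed agents cut the ring into \emph{stretches}. A stretch is \emph{seeded} if it contains a $-$ or the word $000$. Let $\Gamma_-$ be the union of the seeded stretches of length at least 2. In an unseeded stretch no $+$ can depart before a $-$ arrives, and no $-$ can arrive before a $+$ departs. A stretch of length 1 cannot hold a happy $-$. This proves (a).

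For (b), take a stretch of $\Gamma_-$. If it has no $-$, put one in the middle of $000$. A vacancy next to a $-$ always accepts a $-$. A $+$ of the stretch that is next to a $-$ has no like neighbour, so it can depart and be replaced. The minus agents thus spread through the stretch. Outside $\Gamma_-$ only unseeded stretches and single minus agents between fixed agents remain, which gives (b).

Define $\Gamma_+$ as the mirror image, and let $\Delta_\pm=N_\pm-|\Gamma_\pm|$. We claim that
\begin{equation}\label{eq:terr}
\bar U=[\Delta_-]^++[\Delta_+]^+ .
\end{equation}
The lower bound follows from (a) by taking means. For the upper bound, start from the configuration in (b). We may delete any of its unhappy agents and fill any vacancies with $+$, and nobody becomes unhappy.

If $\Delta_->0$, delete unhappy agents until $N_-$ minus agents remain, then add plus agents until there are $N_+$. This gives $U=\Delta_-$. The case $\Delta_+>0$ is its mirror image.

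If $\Delta_\pm\le0$, consider the mean numbers $(n_+,n_-)$ of agents in mixtures with $U=0$. They form a compact convex set, which meets all four closed quadrants centred at $(N_+,N_-)$:
\begin{itemize}
\item Deleting all unhappy agents in (b) gives $n_+\le N_+$ and $n_-\ge N_-$. The mirror construction gives the opposite quadrant.
\item Making departures from $\sigma$ until nobody is unhappy gives $n_\pm\le N_\pm$.
\item Filling all vacancies in the first two configurations, with $+$ and $-$ respectively, and applying $(*)$ gives $n_\pm\ge N_\pm$.
\end{itemize}
No line can strictly separate such a set from $(N_+,N_-)$, so the set contains this point. This proves (\ref{eq:terr}).

The densities now follow from the law of large numbers. Under both rules, every $+$ outside $\Gamma_+$ is the centre of ${-}{+}{-}$, while the centre of every ${+}{-}{+}$ lies in $\Gamma_+$. Hence $\lim\Delta_+/L\le pq^2-p^2q\le0$. Next, $\Delta_-$ is the number of minus agents outside $\Gamma_-$, less the number of plus agents and vacancies inside it.

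Under R1, a $+$ is fixed from a given side with probability $p(1+r)$. The three counts then have the densities appearing in (\ref{eq:R1}) below.

Under R2, the minus agents outside $\Gamma_-$ have density $p^4q$. Vacancies and plus agents that are not fixed have total density $r+p(1-p)^2$, and they lie in $\Gamma_-$ unless their stretch is unseeded. An unseeded stretch consists of runs of one or two vacancies separated by single plus agents. With $\phi=rz+r^2z^2$, the densities of such stretches by length have generating function $p^4\phi/(1-pz\phi)$. Its derivative at $z=1$ is the density of the sites they cover. Together with the Lemma this gives the following.

\medskip\noindent
\textbf{Result 1.} \emph{Under R1, with $\alpha=p(1+r)$,}
\begin{equation}\label{eq:R1}
u_\infty^{\rm opt}=\left[\,qp^2\alpha^2-p(1-\alpha)^2-r(1-p^2)\,\right]^+ .
\end{equation}
\emph{Under R2,}
\begin{equation}\label{eq:R2}
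u_\infty^{\rm opt}=\left[\,p^4q-r-p(1-p)^2+p^4\,\frac{r(1+2r)+pr^2(1+r)^2}{\bigl(1-pr(1+r)\bigr)^2}\,\right]^+ .
\end{equation}

The estimate of \cite{sob} for R1 is $qp^2-pq^2-r(1-p^2)$. It exceeds the bracket in (\ref{eq:R1}) by $qp^2(1-\alpha^2)+p\bigl((1-\alpha)^2-q^2\bigr)$, which is positive because $1-\alpha>q$. So whenever that estimate is positive, a strictly better queue exists.

The difference is qualitative when vacancies are few. As $r\to0$, both formulae tend to
\begin{equation}\label{eq:opt0}
pq\,[\,p^3-q\,]^+,\qquad p=\tfrac12(1+m),\quad q=\tfrac12(1-m).
\end{equation}
This vanishes for all $m\le m_c=2p_c-1\approx0.365$, where $p_c^3+p_c=1$. The estimate of \cite{sob} tends to $m(1-m^2)/4$, which is positive for all $0<m<1$.

\medskip
Let us compare this with the random order of \cite{dcm}, in which each jump is chosen uniformly among the legal ones. We keep R1 or R2, fix $0\le m<1$ and take $r$ small. Constants in $O(\cdot)$ may depend on $m$. Flips of isolated spins are known to map onto Flory's dimer deposition \cite{flory,pb,dgl}. Here the two signs flip at different rates, which conservation of agents will determine.

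Fill the vacancies of $\sigma$ with independent signs, so as to obtain independent spins with probabilities $a=p/(p+q)$ and $b=q/(p+q)$. Give each site an independent label, uniform in $(0,1)$. Let a point $(x,y)$ move continuously from $(1,1)$, with neither coordinate increasing. A site that is initially $+$ is \emph{called} when $x$ reaches its label, and one that is initially $-$ when $y$ does. A called spin flips if it is isolated, that is, if both its neighbours are opposite. We refer to this as the \emph{auxiliary chain}. A flip freezes the spin and its two neighbours. The maximal alternating words, or \emph{blocks}, evolve separately.

Fix the path of $(x,y)$ and work on the infinite line. Let $F_-$ be the probability that an initially $-$ right neighbour of an uncalled $+$ site has not flipped. Let $F_+$ be the mirror quantity. Such a neighbour flips at its call exactly when the next site is initially $+$ and has not flipped. Hence
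\begin{equation}\label{eq:F}
dF_-=aF_+\,dy,\qquad dF_+=bF_-\,dx ,
\end{equation}
with $F_\pm=1$ initially, and always $F_-\ge b$, $F_+\ge a$. The two sides of an uncalled site are independent, so the densities of isolated spins are
\[
u_+=ab^2xF_-^2,\qquad u_-=a^2byF_+^2 .
\]
Let $\mu$ be the density of flipped $+$ spins minus that of flipped $-$ spins. Then
\[
d\mu=a^2bF_+^2\,dy-ab^2F_-^2\,dx=ab\,F_+F_-\,d\ln(F_-/F_+).
\]
Suppose that $|\mu|\le\delta$ along the path. Since $1/(F_+F_-)$ is monotone and bounded, integration by parts gives $F_-/F_+=1+O(\delta)$. By (\ref{eq:F}), $\ln F_+=-b(1-x)+O(\delta)$ and $\ln F_-=-a(1-y)+O(\delta)$. Therefore $ay=a-b+bx+O(\delta)$, and
\begin{equation}\label{eq:upm}
u_+=ab^2x\,e^{-2b(1-x)}+O(\delta),\qquad
u_-=u_++ab(a-b)\,e^{-2b(1-x)}+O(\delta).
\end{equation}

The empirical densities on the ring converge to $u_\pm$ and $\mu$ uniformly over all paths and their stopping points. To see this, divide the unit square into $M^2$ equal squares, and group the stopped paths by the sequence of squares they visit. There are finitely many groups, and each visits at most $2M$ squares. All paths in a group give the same outcome in a block, with two exceptions. The labels of two adjacent sites may form a point of a visited square, or a label may lie in the grid interval containing the final value of its coordinate. Exceptional blocks cover a fraction $O(1/M)$ of the sites. Apply the law of large numbers to this fraction and to one path from each group, and let $M\to\infty$.

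We now couple the real process to the auxiliary chain. Call a block \emph{spoilt} if it initially contains or adjoins a vacancy, or once an agent next to a vacancy has departed from it. A \emph{candidate} is an unmoved agent in an unspoilt block, with two unmoved opposite neighbours. The end agents of an unspoilt block never move. When a candidate departs, its site can be refilled only by the opposite sign while the block remains unspoilt. Every other departure from the block spoils it.

All candidates of one sign have the same legal targets, and the set of candidates only shrinks. Whenever the next mover is to be a candidate of a given sign, choose the one with the largest label, and lower $x$ or $y$ to that label. This reproduces the uniform choice, since the labels of the remaining candidates are conditionally independent and uniform below the current coordinate. Along the resulting path, the real and auxiliary chains agree in unspoilt blocks except at vacancies.

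Stop when one sign first has fewer than $\sqrt r\,L$ candidates. The process cannot freeze earlier, because every vacancy accepts at least one sign. At most $2N_0$ agents adjoin vacancies, and none has more legal targets than a candidate of its sign. So each jump before the stop spoils a block with conditional probability at most $2N_0/(\sqrt r\,L)=O(\sqrt r)$. There are at most $2L$ jumps, so with probability tending to one $O(\sqrt r\,L)$ blocks are spoilt. The squared block lengths sum to $O(L)$. By the Cauchy--Schwarz inequality, the spoilt blocks cover $O(r^{1/4}L)$ sites.

The real process conserves the agents, so (\ref{eq:upm}) holds with $\delta=O(r^{1/4})$. At the stop $\min(u_+,u_-)=O(\delta)$, which forces $x=O(\delta)$. The real chain then has $O(\delta L)$ unhappy plus agents and
\[
U_-=\bigl(ab(a-b)e^{-2b}+O(\delta)\bigr)L
\]
unhappy minus agents.

After the stop $U$ cannot increase, and we check that it cannot fall much. Let $Z=O(\delta L)$ count the sites that, at the stop, are vacant or hold a $+$ with no $+$ neighbour. All other plus agents stay forever, so at most $N_-+Z$ sites can hold a $-$ later. At least $U_--2Z$ of these sites lie between two permanent plus agents. Thus at least $U_--3Z$ minus agents are unhappy at every later time. Since $a,b=(1\pm m)/2+O(r)$, we have proved the following.

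\medskip\noindent
\textbf{Result 2.} \emph{Under R1 or R2 with random order, for fixed $0\le m<1$ and small $r$, the final density of unhappy agents is}
\begin{equation}\label{eq:rand}
\tfrac14\,m(1-m^2)\,e^{-(1-m)}+O(r^{1/4})
\end{equation}
\emph{with probability tending to one as $L\to\infty$.}

\medskip
As $r\to0$, the estimate of \cite{sob} is therefore larger than the random order value by the factor $e^{1-m}$. This is consistent with the factor of about two that Sobkowicz noticed on comparing it with the simulations of \cite{dcm}. For $0<m<m_c$ and small $r$, random order leaves a positive density of unhappy agents although a good queue leaves density zero. The three limiting formulae take the following values.
\begin{center}
\begin{tabular}{c|ccc}
$m$ & estimate of \cite{sob} & random order (\ref{eq:rand}) & optimum (\ref{eq:opt0})\\ \hline
0.2 & 0.048 & 0.022 & 0\\
0.5 & 0.094 & 0.057 & 0.032\\
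0.8 & 0.072 & 0.059 & 0.057
\end{tabular}
\end{center}

\medskip
The case $f^*<1/2$, rule R3, needs a different calculation, because vacancies are now required to separate the two types. Call the initially happy agents \emph{anchors}. They remain in place and happy. Every unlike bond of an accessible configuration joins two agents that have never moved.

Blocks will now mean maximal alternating words of agents in $\sigma$, so anchors are the blocks of length 1. A configuration $\tau$ is accessible provided that
\begin{itemize}
\item[$(**)$] $\tau$ agrees with $\sigma$ on at least one site of every block, and at both ends of every unlike bond of $\tau$.
\end{itemize}
To reach $\tau$, remove the disagreeing agents of each block in order of decreasing distance from its agreeing sites. Each has an opposite neighbour when it leaves. Then add the new agents, none of which has an opposite neighbour.

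The possibly empty interval between consecutive anchors is a \emph{gap}. It is a plus gap, a minus gap or a mixed gap, according to the signs of the two anchors. A \emph{border} is a site of a gap next to a $+$ anchor. It can never hold a $-$. If it holds a $+$ in $\sigma$, that agent is unhappy, so its other neighbour is a $-$ inside the gap. A plus gap of length $k+2$ thus has room for at most $k$ minus agents, and we call $k\ge1$ its \emph{capacity}. We need these counts:
\begin{itemize}
\item $K$, the number of mixed gaps;
\item $G_k$, the number of plus gaps of capacity $k$;
\item $G^*$, the number of plus gaps that read ${+}{-}{+}$;
\item $C_-$, the total number of minus anchors, sites of minus gaps, and non-border sites of mixed gaps.
\end{itemize}
Let $C_+$ be the mirror image of $C_-$. We shall check below that $N_+\le C_+$.

If the excess $E=N_--C_-$ is positive, that many minus agents must live in plus gaps. The least mean number of plus gaps needed is given by a fractional knapsack problem,
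\begin{align*}
V(E)&=\min\Bigl\{\sum_k X_k:\ 0\le X_k\le G_k,\ \sum_k kX_k\ge E\Bigr\}\\
&=\sup_{k\ge1}\frac1k\Bigl[E-\sum_{j>k}(j-k)G_j\Bigr]^+ .
\end{align*}
It is feasible because $\sigma$ itself houses the excess. It is solved by taking the largest gaps first, which uses $V_1=[E-\sum_{k\ge2}kG_k]^+$ gaps of capacity 1. Put $V=V(E)$ and $D=[K+2V-N_0]^+$. We claim that
\begin{equation}\label{eq:finite}
\bar U=2D-\min(D/2,\,V_1,\,G^*).
\end{equation}

For the lower bound, take a balanced mixture attaining $\bar U$. In each configuration call a plus gap \emph{thin} if it contains exactly one $-$ and no vacancy. Call it \emph{thick} if it contains a $-$ and is not thin. Let $X_k$ and $Y_k$ be the mean numbers of thick and thin gaps of capacity $k$, with totals $X$ and $Y$. Then $X_k+Y_k\le G_k$. Also $Y_1\le G^*$, since unlike bonds are never created.

Charge 1 for each unhappy agent and 2 for each vacancy. A mixed gap contains a vacancy or an unlike bond, so it costs at least 2. A thin gap costs 3. A thick gap costs at least 4, as is seen from the left side of its first $-$ and the right side of its last. (If these give only one word ${+}{-}{+}$, the gap has a vacancy elsewhere.) Hence
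\begin{equation}\label{eq:ineq}
E\le\sum_k kX_k+Y,\qquad \bar U\ge3Y,\qquad \bar U+2N_0\ge2K+4X+3Y .
\end{equation}
By the first inequality, the numbers $X_1+Y_1$ and $X_k+Y_k/2$ for $k\ge2$ are feasible in the knapsack problem. So $V\le X+(Y+Y_1)/2$.

The same inequality gives $V(E-Y)\le X$. The slope of $V(\cdot)$ is at most $1/2$ below $E-V_1$, and it is 1 between $E-V_1$ and $E$. So also $V\le X+(Y+\min(Y,V_1))/2$. The two bounds give
\[
4X+3Y\ge4V-\min(Y_1,V_1).
\]
If $D>0$, then (\ref{eq:ineq}) yields $\bar U\ge2D-\min(\bar U/3,V_1,G^*)$, which implies the lower bound in (\ref{eq:finite}). If $D=0$, that bound is trivial.

For the upper bound it suffices to find a mixture with \emph{at least} $N_\pm$ agents of each sign on average. Omitting all arrivals of sign $s$ leaves at most $N_s$ agents of that sign and does not change $U$. Doing so with a suitable probability removes any surplus.

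Choose some plus gaps to be \emph{settled}. Put $-$ on the $C_-$ sites listed above and on the non-border sites of settled gaps. Fill the other plus gaps with $+$. Each border of a mixed or settled gap is either left vacant or, if it holds a $+$ in $\sigma$, \emph{kept}. Every block inside a gap contains both signs, so $(**)$ holds. Each kept border accounts for two unhappy agents, except that keeping both borders of a gap ${+}{-}{+}$ accounts for three in total.

Suppose $E>0$. Settle gaps at random according to the knapsack solution, preferring ${+}{-}{+}$ among those of capacity 1. The mean number of minus agents is then $N_-$. Mixed and settled gaps have on average $K+2V$ borders, of which at most $N_0$ are vacant in $\sigma$. We can therefore keep $D$ borders on average. Keep first the pairs in settled gaps ${+}{-}{+}$, of which there are $\min(V_1,G^*)$ on average. The mean number of vacancies is at most $N_0$, so there are enough plus agents. The mean of $U$ is the right side of (\ref{eq:finite}).

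Suppose $E\le0$. Settle no gap and keep $D=[K-N_0]^+$ borders. This gives $U=2D$, at most $N_0$ vacancies, and $C_-\ge N_-$ minus agents. The mirror construction has $C_+\ge N_+$ plus agents, so $(*)$ applies. This proves (\ref{eq:finite}).

It remains to find the densities. A gap is a sequence of blocks of length at least 2. Consecutive blocks, including the anchors, either touch with equal signs or are separated by vacancies. Mark length by $z$, put $w=pqz^2$, and index matrices by the signs $+,-$ at the two ends. Blocks and junctions have generating functions
\[
B=\frac{w}{1-w}\begin{pmatrix}pz&1\\1&qz\end{pmatrix},\qquad
J=\begin{pmatrix}1&0\\0&1\end{pmatrix}+\frac{rz}{1-rz}\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
Gaps therefore have generating function $W=J+JBJ+\dots=(J^{-1}-B)^{-1}$, that is,
\begin{equation}\label{eq:W}
W=\frac1Q\begin{pmatrix}1-w-wqz(1+rz)&rz+w\\ rz+w&1-w-wpz(1+rz)\end{pmatrix},
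\end{equation}
where $Q=1-rz-w(1+z)-w^2(1+rz)$. An anchor and its outer neighbour contribute the factor $\omega_+=p(1-q)$ or $\omega_-=q(1-p)$. Gaps of length $n$ between signs $s$ and $s'$ thus have density $\omega_s\omega_{s'}[z^n]W_{ss'}$. The densities of $K$, $G_k$, $G^*$ and $C_-$ are, respectively,
\begin{align}
\kappa&=\frac{2pq(1-p)^2(1-q)^2}{p+q-2pq-p^2q^2(1+r)},\nonumber\\
g_k&=\omega_+^2\,[z^{k+2}]W_{++},\qquad g^*=\omega_+^2\,p^2q,\label{eq:dens}\\
c_-&=\Bigl(\omega_-^2(W_{--}+W_{--}')+\omega_+\omega_-(2W_{+-}'-W_{+-})\Bigr)\Big|_{z=1}.\nonumber
\end{align}

We can now check that $N_+\le C_+$, with all functions evaluated at $z=1$. Given a $+$ at the origin, consider the event that the first anchor to its right is $-$. Split it according to whether the right neighbour is not or is $-$. The two probabilities are
\[
\theta_0=\omega_-W_{+-}=\frac{\omega_-(r+pq)}{Q},\qquad
\theta_1=\frac{\omega_-q\,(W_{--}+pW_{+-})}{1-pq}=\frac{\omega_-q(1+pr)}{Q}.
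\]
The density of plus agents in minus gaps is therefore
\[
p(\theta_1^2+2\theta_0\theta_1)=\frac{pq}{Q^2}\,\omega_-^2(1+pr)\bigl(q(1+pr)+2r+2pq\bigr).
\]
Exchanging $p$ and $q$ gives the density of minus agents in plus gaps. This is at least as large, because
\[
\omega_-\le\omega_+,\qquad q(1+pr)\le p(1+qr),\qquad \omega_-(1+pr)\le\omega_+(1+qr).
\]
Now $C_+$ counts all plus agents outside minus gaps. It also counts all minus agents and vacancies in plus gaps, and those vacancies have positive density. Hence $(N_+-C_+)/L$ has a strictly negative limit.

Gap lengths have exponential tails, so $\sum_k k\,|G_k/L-g_k|\to0$ in probability. We may therefore pass to the limit in (\ref{eq:finite}) and apply the Lemma.

\medskip\noindent
\textbf{Result 3.} \emph{Under R3, with the densities (\ref{eq:dens}), put $e=q-c_-$ and}
\[
v=\sup_{k\ge1}\frac1k\Bigl[e-\sum_{j>k}(j-k)g_j\Bigr]^+,\quad
v_1=\Bigl[e-\sum_{j\ge2}jg_j\Bigr]^+,\quad d=[\kappa+2v-r]^+ .
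\]
\emph{Then}
\begin{equation}\label{eq:R3}
u_\infty^{\rm opt}=2d-\min(d/2,\,v_1,\,g^*).
\end{equation}

At $m=0$, symmetry and the preceding check give $e<0$. For each $r$, the optimum is therefore simply $2[\kappa-r]^+$ on an interval of $m$ starting at zero. For equal populations it is
\begin{equation}
u_\infty^{\rm opt}=\frac{\left[\,1-13\rho_0+7\rho_0^2-3\rho_0^3\,\right]^+}{7-4\rho_0+\rho_0^2}.
\end{equation}
This tends to $1/7$ as $\rho_0\to0$, where the estimate of \cite{sob} is $1/2$. It vanishes from $\rho_0\approx0.0803$ onwards, while that estimate is still positive at $\rho_0=1/4$.

Formulae (\ref{eq:R1}), (\ref{eq:R2}) and (\ref{eq:R3}) cover every threshold, and they are lower bounds for any order of moves. The exact value for random order at a fixed positive vacancy density is not determined here.

\end{document}
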